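\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{Flag paraproducts of operator-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which flag paraproducts satisfy H\"older estimates on noncommutative $L^p$ spaces. Their symbols are products of Mikhlin symbols $m_S$, each depending on a subset $S$ of the frequency variables. The estimates hold for all such symbols and all semifinite von Neumann algebras exactly when every $S$ consists of cyclically consecutive indices. Otherwise they hold only for subhomogeneous algebras. Earlier work treats either scalar functions or a single Mikhlin symbol. We also show that matrix-valued iterated Fourier integrals cannot be reordered and, for target exponents $p>2$, we classify the bounded tensor products of chains of bilinear symbols.
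\end{abstract}

\maketitle

\section{Background}

Multilinear Fourier multipliers enter analysis through Leibniz rules, normal forms and perturbation series. In many of these problems the functions being multiplied are matrix-valued or operator-valued, and the order of the factors matters.

Write $e(t)=e^{2\pi it}$. To a bounded function $m$ on $(\R^d)^n$ one associates the operator
\begin{equation}\label{T}
T_m(f_1,\dots,f_n)(x):=\int m(\xi)\,\widehat{f_1}(\xi_1)\cdots\widehat{f_n}(\xi_n)\,e\big(x\cdot(\xi_1+\dots+\xi_n)\big)\,d\xi .
\end{equation}
A function that is smooth away from the origin is a \emph{Mikhlin symbol} if
$$\|m\|_K:=\max_{|\alpha|\le K}\,\sup_{\xi\ne0}\,|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|$$
is finite for every $K$. Throughout the paper the exponents satisfy
\begin{equation}\label{exp}
1<p,p_1,\dots,p_n<\infty,\qquad 1/p_1+\dots+1/p_n=1/p,
\end{equation}
and ``bounded'' means bounded from $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$. We quote earlier results only in this range. The theory begins in the 1970s with Coifman and Meyer \cite{CM}:

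\begin{theorem}
For scalar functions, $T_m$ is bounded whenever $m$ is a Mikhlin symbol.
\end{theorem}

In 2007, Muscalu \cite{Mu1} introduced \emph{flag paraproducts}, whose symbols are products $\prod_S m_S(\xi_S)$ of Mikhlin symbols in subsets $\xi_S=(\xi_i)_{i\in S}$ of the variables. He proved the following:

\begin{theorem}
For scalar functions, the operator with symbol $m_1(\xi_1,\xi_2)m_2(\xi_2,\xi_3)$ is bounded whenever $m_1,m_2$ are Mikhlin symbols.
\end{theorem}

The problem for arbitrary families of subsets is proposed in \cite{Mu2}; see also \cite{MT,LPZ,BZ}. These operators are relatives of the iterated Fourier integral with symbol $\one_{\xi_1<\xi_2<\xi_3}$, which was estimated by Muscalu, Tao and Thiele \cite{MTT} and extended to arbitrary symbols by Jung \cite{J}.

Now let $\A$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $L^p$ stand for $L^p(\R^d;L^p(\A))$; see \cite{PX}. Formula \eqref{T} still makes sense, with the factors multiplied in the order written. In 2020, Di Plinio, Li, Martikainen and Vuorinen \cite{DLMV} obtained the noncommutative Coifman--Meyer theorem:

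\begin{theorem}
For $\A$-valued functions, $T_m$ is bounded whenever $m$ is a Mikhlin symbol.
\end{theorem}

This theorem has since been applied to operator perturbation theory \cite{CR}. The restriction $p>1$ is natural here, since matrix paraproducts fail at $p=1$ \cite{NPTV,Mei}.

\section{Statement of Results}

The last two theorems raise the question of whether flag paraproducts are bounded on noncommutative $L^p$ spaces. To our knowledge it has been open even for $m_1(\xi_1,\xi_2)m_2(\xi_2,\xi_3)$. We answer it for every pattern of subsets, and we allow the symbols to depend also on the output frequency
$$\xi_0:=-(\xi_1+\dots+\xi_n).$$

\begin{definition}
Let $\F$ be a family of nonempty subsets of $\{0,1,\dots,n\}$. A symbol has \emph{type} $\F$ if it equals $\prod_{S\in\F}m_S(\xi_S)$ for Mikhlin symbols $m_S$. An \emph{arc} is a set of consecutive residues modulo $n+1$. The algebra $\A$ is \emph{subhomogeneous} if it is a finite direct sum of matrix algebras over commutative algebras.
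\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Fix exponents as in \eqref{exp}. Then $T_m$ is bounded on $\A$-valued functions for all symbols of type $\F$ if and only if every member of $\F$ is an arc or $\A$ is subhomogeneous. More precisely:
\begin{enumerate}
\item If every member of $\F$ is an arc, then $\|T_m\|\le C\prod_S\|m_S\|_K$, where $K$ depends only on $n,d$, and $C$ only on $n,d$ and the exponents.
\item If some member of $\F$ is not an arc, then there is a symbol of type $\F$ whose norm on $D\times D$ matrices is at least $c\log\log D$ for all $D\ge4$.
\end{enumerate}
\end{theorem}

Thus $m_1(\xi_1,\xi_2)m_2(\xi_2,\xi_3)m_3(\xi_1,\xi_2,\xi_3)$ is always bounded. On the other hand, the trilinear symbol $m(\xi_1,\xi_3)$ need not be, although for scalars it gives only a paraproduct multiplied by $f_2$. The same obstruction applies to iterated Fourier integrals.

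\begin{corollary}\label{cor}
Let $d=1$, and let $\pi$ be a permutation of $\{1,\dots,n\}$ that is neither increasing nor decreasing. Then the norm of the symbol $\one_{\xi_{\pi(1)}<\dots<\xi_{\pi(n)}}$ on $D\times D$ matrices is at least $c\log\log D$.
\end{corollary}

In several parameters a stronger obstruction appears, even for arcs. Write $\R^d=\R^{d_1}\times\dots\times\R^{d_r}$ and $\xi_j=(\xi_j^1,\dots,\xi_j^r)$. Given sets $E_a\subset\{1,\dots,n-1\}$, consider
\begin{equation}\label{tensor}
m(\xi)=\prod_{a=1}^r\ \prod_{j\in E_a}m_{a,j}(\xi^a_j,\xi^a_{j+1}),\qquad m_{a,j}\text{ Mikhlin}.
\end{equation}
We say that $(E_a)$ \emph{crosses} if $j\in E_a$ and $j+1\in E_b$ for some $j$ and some $a\ne b$.

\begin{theorem}\label{multi}
If $(E_a)$ does not cross, then every symbol \eqref{tensor} is bounded for every $\A$. If $(E_a)$ crosses, then some symbol \eqref{tensor} has norm at least $cD^{1/2-1/p}$ on $D\times D$ matrices. In particular, for $p>2$ these symbols are all bounded for all $\A$ exactly when $(E_a)$ does not cross.
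\end{theorem}

The idea behind the positive results is taken from Jung \cite{J}. Where two symbols act at separated scales, she expands the coarse one by Taylor's formula. The leading term resembles a composition, and each correction lives at a fixed gap between the scales and decays geometrically in that gap. Related expansions occur in \cite{Mu1,MT}. In the scalar theory the leading term is then estimated by sizes and energies, or by maximal functions, and these arguments reorder the factors. We instead expand the leading term again, until only ordered products and compositions of linear multipliers remain. An induction on the number of inputs is also used in \cite{DLMV}. The separation of variables by imaginary powers in Lemma \ref{bilinear} follows \cite{PSS}.

The logarithm in Theorem \ref{main} comes from triangular truncation, as in \cite{NPTV,Mei} and in Victoir's example for the free L\'evy area \cite{Vi}. We bring it into the interior of the range \eqref{exp} by conjugating with a unitary that depends on $x$. A related failure for noncommutative ergodic averages is found in \cite{AET}. The example for Theorem \ref{multi} interlaces two families of binary searches; a single search is the standard adversary against thresholds in online learning \cite{Li}.

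We claim no novelty for the commutative case of Theorem \ref{main}, which is generally attributed to Muscalu's method (see \cite{BZ}). We do not decide the crossing case of Theorem \ref{multi} for $p\le2$ or for scalar functions, nor the two monotone orders excluded from Corollary \ref{cor}.

\section{Multiplier Norms and Known Estimates}

Let $\D$ consist of the finite sums $\sum_\nu\phi_\nu y_\nu$ with $y_\nu\in L^1(\A)\cap\A$ and with $\widehat{\phi_\nu}$ bounded and compactly supported. Every $T_m$ maps $\D^n$ into $\D$. We write $\|T_m\|$ for the best constant in the H\"older estimate for inputs in $\D$. With $p_0:=p'$, it is also the best constant in $|\Lambda_m|\le C\prod_{i=0}^n\|f_i\|_{p_i}$, where
$$\Lambda_m(f_0,\dots,f_n):=\int_{\xi_0+\dots+\xi_n=0}m(\xi)\,\tau\big(\widehat{f_0}(\xi_0)\cdots\widehat{f_n}(\xi_n)\big).$$
An operator acting on a block $I\subset\{1,\dots,n\}$ of inputs is always given the target exponent $1/p_I=\sum_{i\in I}1/p_i$, which lies in $(0,1)$. The notation $A\lesssim B$ allows constants depending on $n$, $d$ and the exponents.

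The only multiplier theorem we use is the linear one. For $1<p<\infty$ the space $L^p(\A)$ has the UMD property with a constant depending only on $p$ \cite{PX}, so Zimmermann's theorem \cite{Z} gives the following.

\begin{lemma}\label{linear}
If $n=1$, then $\|T_m\|\lesssim\|m\|_d$.
\end{lemma}

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] If $m=\int m_\omega\,d\mu(\omega)$ with $\mu\geq 0$, $\int\|m_\omega\|_\infty d\mu<\infty$ and $\|T_{m_\omega}\|\le B(\omega)$, then $\|T_m\|\le\int B\,d\mu$.
\item[(b)] If $m=m'(\xi_1,\dots,\xi_l)\,m''(\xi_{l+1},\dots,\xi_n)$, then $\|T_m\|\le\|T_{m'}\|\|T_{m''}\|$.
\item[(c)] The same bound holds if
$$m=m'(\xi_i,\dots,\xi_j)\,m''(\xi_1,\dots,\xi_{i-1},\ \xi_i+\dots+\xi_j,\ \xi_{j+1},\dots,\xi_n).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Fubini's theorem and Minkowski's inequality. In (b), $T_m$ is the pointwise product of $T_{m'}$ and $T_{m''}$, and we apply H\"older's inequality. In (c), $T_m$ is obtained by inserting $T_{m'}$ into one slot of $T_{m''}$.
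\end{proof}

For lower bounds we use a standard transference. For matrix-valued trigonometric polynomials on $\T^d$, define $T_m^{\T}$ and $\Lambda_m^{\T}$ by replacing the frequency integrals with sums.

\begin{lemma}\label{transfer}
Let $P_0,\dots,P_n$ be matrix-valued trigonometric polynomials, and suppose that $m$ is continuous at every tuple of frequencies of $P_1,\dots,P_n$. Then
$$|\Lambda^{\T}_m(P_0,\dots,P_n)|\lesssim\|T_m\|\prod_{i=0}^n\|P_i\|_{p_i},\qquad
\|T^{\T}_m(P_1,\dots,P_n)\|_p\lesssim\|T_m\|\prod_{i=1}^n\|P_i\|_{p_i}.$$
\end{lemma}

\begin{proof}
Fix a nonzero $\phi\ge0$ with $\widehat\phi\in C_c^\infty$, and put $f_i(x)=\phi(\varepsilon x)P_i(x)$. As $\varepsilon\to0$,
$$\varepsilon^{d/p_i}\|f_i\|_{p_i}\to\|\phi\|_{p_i}\|P_i\|_{p_i},\qquad
\varepsilon^d\Lambda_m(f_0,\dots,f_n)\to\Lambda_m^{\T}(P_0,\dots,P_n)\int\phi^{n+1}.$$
This proves the first estimate, and the second follows by duality.
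\end{proof}

\section{Fourier Coefficients}

In this section and the next, $(u,v)$ is a splitting of the coordinates of a Euclidean space of dimension at most $nd$. Fix $K\ge d$ and set $K':=2K+nd+1$. Fix also smooth functions $\psi,\chi$ on $[0,\infty)$ such that
\begin{itemize}
\item $\psi$ is supported in $[1/2,2]$, and $\sum_{k\in\Z}\psi(2^kt)=1$ for $t>0$;
\item $\chi=1$ on $[0,1/4]$, and $\chi=0$ on $[1/2,\infty)$.
\end{itemize}

\begin{definition}
The \emph{separation norm} $[\sigma]$ of a function $\sigma(u,v)$ is the infimum of $\int\|\sigma'_\omega\|_K\|\sigma''_\omega\|_K\,d\mu(\omega)$ over all representations
$$\sigma(u,v)=\int\sigma'_\omega(u)\,\sigma''_\omega(v)\,d\mu(\omega)\qquad(u,v\ne0)$$
with Mikhlin symbols $\sigma'_\omega,\sigma''_\omega$ and a positive measure $\mu$.
\end{definition}

This norm is countably subadditive. Since Mikhlin norms are dilation invariant, it is unchanged by a dilation of $v$ alone.

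\begin{lemma}\label{sep}
If a Mikhlin symbol $\sigma$ is supported where $C_0^{-1}|u|\le|v|\le C_0|u|$, then $[\sigma]\lesssim_{C_0,K}\|\sigma\|_{K'}$.
\end{lemma}

\begin{proof}
Assume that $\|\sigma\|_{K'}\le1$. The functions $\psi(|u|)\sigma(2^ku,2^kv)$, $k\in\Z$, are uniformly bounded in $C^{K'}$ and are supported where $|u|,|v|\in[1/(2C_0),2C_0]$. Let $\widetilde\psi$ be smooth, equal to $1$ on this interval, and supported in $[1/(4C_0),4C_0]$. A Fourier series of period $L=16C_0$ gives
$$\psi(|u|)\sigma(2^ku,2^kv)=\sum_{\nu=(\nu',\nu'')}c_{k,\nu}\,\widetilde\psi(|u|)e(\nu'\cdot u/L)\,\widetilde\psi(|v|)e(\nu''\cdot v/L),$$
where $|c_{k,\nu}|\lesssim(1+|\nu|)^{-K'}$ by integration by parts. With independent random signs $\epsilon_k$, put
\begin{align*}
\sigma'_{\nu,\epsilon}(u)&:=\sum_k\epsilon_k\,c_{k,\nu}\,\widetilde\psi(2^{-k}|u|)\,e(2^{-k}\nu'\cdot u/L),\\
\sigma''_{\nu,\epsilon}(v)&:=\sum_k\epsilon_k\,\widetilde\psi(2^{-k}|v|)\,e(2^{-k}\nu''\cdot v/L).
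\end{align*}
At each point only boundedly many terms are nonzero. Hence $\sigma=\sum_\nu\E\,\sigma'_{\nu,\epsilon}\sigma''_{\nu,\epsilon}$ and
$$\|\sigma'_{\nu,\epsilon}\|_K\|\sigma''_{\nu,\epsilon}\|_K\lesssim(1+|\nu|)^{2K-K'},$$
which is summable in $\nu$.
\end{proof}

\section{Remainder Term}

We now treat Taylor remainders, one gap between the scales at a time.

\begin{lemma}\label{rem}
Let $\rho$ be a Mikhlin symbol supported where $|u|\le|v|$, and suppose that $\rho(0,v)=0$ for all $v\neq0$. Then $[\rho]\lesssim_K\|\rho\|_{K'+1}$.
\end{lemma}

\begin{proof}
Assume that $\|\rho\|_{K'+1}\le1$. We have $\rho=\sum_{g\ge0}\rho(u,v)\psi(2^g|u|/|v|)$. After a dilation of $v$, the term with gap $g$ becomes
$$\rho_g(u,v):=\rho(u,2^gv)\,\psi(|u|/|v|),$$
which is supported where $|v|/2\le|u|\le2|v|$. Consider this region, and let $|\alpha|+|\beta|\le K'$. If $\alpha\ne0$, then
$$\big|\partial_u^\alpha\partial_v^\beta[\rho(u,2^gv)]\big|\le2^{g|\beta|}(2^g|v|)^{-|\alpha|-|\beta|}\le2^{-g}|v|^{-|\alpha|-|\beta|}.$$
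If $\alpha=0$, Taylor's formula at $u=0$ has no constant term, and so
$$\big|\partial_v^\beta[\rho(u,2^gv)]\big|\lesssim2^{g|\beta|}\,|u|\,(2^g|v|)^{-1-|\beta|}\lesssim2^{-g}|v|^{-|\beta|}.$$
Thus $\|\rho_g\|_{K'}\lesssim2^{-g}$. Lemma \ref{sep} gives $[\rho_g]\lesssim2^{-g}$, and we sum over $g$.
\end{proof}

\section{Estimates for Interval Symbols}

We begin with two inputs.

\begin{lemma}\label{bilinear}
There is $K_2=K_2(d)$ such that every Mikhlin symbol on $\R^d\times\R^d$ can be written almost everywhere as
$$m(\xi,\eta)=\int a_\omega(\xi)\,b_\omega(\eta)\,c_\omega(\xi+\eta)\,d\mu(\omega),\qquad
\int\|a_\omega\|_d\|b_\omega\|_d\|c_\omega\|_d\,d\mu\lesssim\|m\|_{K_2}.$$
In particular, $\|T_m\|\lesssim\|m\|_{K_2}$.
\end{lemma}

\begin{proof}
Take $K=d$. Put $\chi_1=\chi(|\xi|/|\eta|)$ and $\chi_2=\chi(|\eta|/|\xi|)$, and write
$$m=m(0,\eta)\chi_1+m(\xi,0)\chi_2+\rho.$$
Then $\rho$ is a Mikhlin symbol that vanishes when $\xi=0$ and when $\eta=0$. Lemma \ref{rem} separates $\rho\chi_1$ and $\rho\chi_2$, and Lemma \ref{sep} separates $\rho(1-\chi_1-\chi_2)$. By symmetry it remains to represent $\chi_1$.

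Let $w$ be smooth, supported in $[1/4,4]$, and equal to $1$ on $[1/2,2]$. The function
$$\chi_1-w\big(|\eta|/|\xi+\eta|\big)$$
is homogeneous of degree zero and smooth away from the origin. It vanishes when $|\xi|\le|\eta|/4$, where both terms equal $1$, and when $|\xi|\ge6|\eta|$, where both equal $0$. So Lemma \ref{sep} separates it. Finally, Fourier inversion for $t\mapsto w(\exp t)$ gives a Schwartz function $h$ with
$$w\big(|\eta|/|\xi+\eta|\big)=\int_\R h(s)\,|\eta|^{is}\,|\xi+\eta|^{-is}\,ds,$$
and $\big\||\cdot|^{is}\big\|_d\lesssim(1+|s|)^d$. The last assertion follows from Lemmas \ref{linear} and \ref{rules}.
\end{proof}

An \emph{interval symbol} in $\xi_1,\dots,\xi_n$ is a product $\prod_Sm_S(\xi_S)$ of Mikhlin symbols over the nonempty intervals $S\subset\{1,\dots,n\}$. Factors equal to $1$ are allowed.

\begin{proposition}\label{interval}
There is $K_n$, depending only on $n$ and $d$, such that every interval symbol satisfies
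$$\|T_m\|\lesssim\prod_S\|m_S\|_{K_n}.$$
If $\A$ is commutative, the same holds for products over all nonempty subsets of $\{1,\dots,n\}$.
\end{proposition}

\begin{proof}
Lemmas \ref{linear} and \ref{bilinear} give the cases $n=1,2$. Let $n\ge3$, and assume the result for fewer inputs and all exponents \eqref{exp}. Take $K=\max_{l<n}K_l$ and $K_n=K'+1$, and normalize $\|m_S\|_{K_n}\le1$.

We first record a consequence of the induction hypothesis. Let $u=(\xi_1,\dots,\xi_l)$ and $v=(\xi_{l+1},\dots,\xi_n)$ with $1\le l<n$. If $m'(u)$ and $m''(v)$ are interval symbols whose factors have $\|\cdot\|_K\lesssim1$, then
\begin{equation}\label{split}
\big\|T_{m'(u)m''(v)\sigma(u,v)}\big\|\lesssim[\sigma].
\end{equation}
Indeed, $m'\sigma'_\omega$ and $m''\sigma''_\omega$ are interval symbols with fewer inputs, so Lemma \ref{rules}(a),(b) applies.

Next choose a partition of unity
\begin{equation}\label{cones}
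1=\sum_i\theta_i(\xi)+\sum_{i<j}\theta_{ij}(\xi)
\end{equation}
by functions that are homogeneous of degree zero and smooth away from the origin, with
$$\sum_{l\ne i}|\xi_l|\le\frac{|\xi_i|}8\ \text{ on }\operatorname{supp}\theta_i,\qquad
|\xi_i|,|\xi_j|\ge\frac{|\xi|}{9n^2}\ \text{ on }\operatorname{supp}\theta_{ij}.$$
This is possible because the corresponding open cones cover the unit sphere.

Let $\theta$ be $\theta_i$ or $\theta_{ij}$. On its support, $|\xi_S|\sim|\xi|$ whenever $i\in S$. Hence $\sigma:=\theta\prod_{S\ni i}m_S$ is a Mikhlin symbol in all the variables, with $\|\sigma\|_{K_n}\lesssim1$. An interval that omits $i$ lies on one side of $i$. Therefore
\begin{equation}\label{cut}
m\theta=m^-(\xi_1,\dots,\xi_{i-1})\,m^+(\xi_{i+1},\dots,\xi_n)\,\sigma(\xi)
\end{equation}
with interval symbols $m^\pm$, where an empty product is $1$.

\medskip
\noindent\textbf{Case 1: $\theta=\theta_{ij}$.} Put $u=(\xi_1,\dots,\xi_i)$ and $v=(\xi_{i+1},\dots,\xi_n)$. Then $|u|\sim|v|$ on the support of $\sigma$, and we conclude by Lemma \ref{sep} and \eqref{split}.

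\medskip
\noindent\textbf{Case 2: $\theta=\theta_i$.} Our lemmas are symmetric under reversing the order of the inputs, so we may assume that $i>1$. Put
$$u=(\xi_1,\dots,\xi_{i-1}),\qquad v=(\xi_i,\dots,\xi_n),\qquad\eta=\xi_i+\dots+\xi_n.$$
The function $\sigma(0,v)$ is a Mikhlin symbol in $v$, supported where $|v|/2\le|\eta|\le2|v|$. Write
$$\sigma(u,v)=\sigma(0,v)\,\chi(|u|/|\eta|)+\rho(u,v).$$
Then $\rho$ satisfies the hypotheses of Lemma \ref{rem}, so \eqref{split} bounds its contribution to \eqref{cut}. The leading term is
$$\big(m^+\sigma(0,v)\big)\cdot\big(m^-(u)\chi(|u|/|\eta|)\big).$$
This is a composition as in Lemma \ref{rules}(c). The inner factor is an interval symbol with $n-i+1<n$ inputs. The outer factor is an interval symbol in the $i$ variables $(u,\eta)$. If $i<n$, the induction hypothesis applies to both. We are left with the symbol
\begin{equation}\label{last}
m^-(u)\,\chi(|u|/|\eta|),\qquad u=(\xi_1,\dots,\xi_{n-1}),\quad\eta=\xi_n.
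\end{equation}

\medskip
\noindent\textbf{Case 3: the symbol \eqref{last}.} Insert the partition \eqref{cones} for the $n-1\ge2$ variables $u$. For each of its members $\theta(u)$ define a vector $z$ by
$$z:=\xi_1+\dots+\xi_{n-1}\ \text{ if }\theta=\theta_j,\qquad
z:=(\xi_{j+1},\dots,\xi_{n-1})\ \text{ if }\theta=\theta_{jk}.$$
In both cases $|z|\sim|u|$ on the support of $\theta$. Consequently
$$\theta(u)\big(\chi(|u|/|\eta|)-\chi(|z|/|\eta|)\big)$$
is a Mikhlin symbol supported where $|u|\sim|\eta|$. Its product with $m^-(u)$ is bounded by Lemma \ref{sep} and \eqref{split}. It remains to consider $m^-(u)\theta(u)\chi(|z|/|\eta|)$.

If $\theta=\theta_j$, this is the composition of the interval symbol $m^-\theta$, which has $n-1$ inputs, with the bilinear Mikhlin symbol $\chi(|z|/|\eta|)$. So it is bounded.

If $\theta=\theta_{jk}$, put $u'=(\xi_1,\dots,\xi_j)$, so that $u=(u',z)$. As in \eqref{cut} and Case 1, we have $m^-\theta=m'(u')m''(z)\sigma(u',z)$ with interval symbols $m',m''$ and $[\sigma]\lesssim1$. Our symbol is therefore an average of the products
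$$\big(m'\sigma'_\omega\big)(u')\cdot\big(m''\sigma''_\omega\big)(z)\,\chi(|z|/|\eta|).$$
Each is an interval symbol in $\xi_1,\dots,\xi_j$ times an interval symbol in $\xi_{j+1},\dots,\xi_n$. Lemma \ref{rules}(a),(b) and the induction hypothesis complete the proof for interval symbols.

\medskip
The assumption that the sets $S$ are intervals was used only to obtain the factorization \eqref{cut}. If $\A$ is commutative, we may permute the inputs together with their exponents. We then move $i$ to the first place in Case 1, $i$ to the last place in Case 2, and $j$ to the first place when $\theta=\theta_{jk}$ in Case 3. After this, \eqref{cut} holds for arbitrary subsets, and the same induction applies.
\end{proof}

\section{A Matrix Obstruction}

Let $\mathbf e_1$ be the first basis vector of $\R^d$, and put $\lambda_k=16^k\mathbf e_1$ and $\mu_l=4\cdot16^l\mathbf e_1$ for $1\le k,l\le N$. Then $\chi(|\lambda_k|/|\mu_l|)=\one_{k\le l}$. In this section matrices carry the normalized trace $\tau$. By \eqref{exp}, rescaling the trace does not change $\|T_m\|$.

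\begin{proposition}\label{obstruction}
Let $N\ge2$, and let $i_1,i_2,i_3,i_4\in\{0,\dots,n\}$ be distinct and in cyclic order. There are trigonometric polynomials $P_0,\dots,P_n$, with values in the unit ball of the $2^N\times2^N$ matrices, that have the following properties.
\begin{enumerate}
\item The frequencies of $P_{i_1}$ are the $\lambda_k$, those of $P_{i_3}$ are the $\mu_l$, and $P_i=1$ for $i\notin\{i_1,i_2,i_3,i_4\}$.
\item Suppose that $m(\xi)=\one_{k\le l}$ at every tuple $\xi$ of their frequencies that has sum zero, $\xi_{i_1}=\lambda_k$ and $\xi_{i_3}=\mu_l$. Then $\Lambda_m^{\T}(P_0,\dots,P_n)\gtrsim\log N$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Hilbert's inequality, the matrix with entries $1/(l-k)$ off the diagonal and $0$ on it has operator norm at most $\pi$. Pairing with it shows that $(\one_{k\le l})$ has trace norm $\gtrsim N\log N$. Hence there is a unitary $N\times N$ matrix $V$ with
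$$\sum_{k\le l}V_{kl}\gtrsim N\log N.$$

We work on the exterior algebra of $\C^N$, which has dimension $2^N$. Let $c(v)$ be exterior multiplication by $v$. The anticommutation relations
$$c(v)^2=0,\qquad c(w)^*c(v)+c(v)c(w)^*=\langle v,w\rangle$$
give $\|c(v)\|=|v|$ and $\tau(c(w)^*c(v))=\frac12\langle v,w\rangle$. For a unitary $W$ on $\C^N$, the induced operator $\Gamma(W)=\bigoplus_s\Lambda^sW$ is unitary, its entries are polynomials in those of $W$, and
$$\Gamma(W)\,c(v)\,\Gamma(W)^*=c(Wv).$$

Let $W(x)$ be the unitary matrix with entries $e(-\lambda_k\cdot x)V_{kl}\,e(-\mu_l\cdot x)$, and let $v_1,\dots,v_N$ be the standard basis of $\C^N$. Define
\begin{align*}
P_{i_1}&=N^{-1/2}\sum_ke(\lambda_k\cdot x)\,c(v_k)^*,&P_{i_2}&=\Gamma(W(x)),\\
P_{i_3}&=N^{-1/2}\sum_le(\mu_l\cdot x)\,c(v_l),&P_{i_4}&=\Gamma(W(x))^*.
\end{align*}
All four have operator norm $1$ at every point. Under the assumption in (2), the symbol depends only on $k$ and $l$. Using the cyclicity of the trace, we find
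\begin{align*}
\Lambda^{\T}_m&=\frac1N\sum_{k\le l}\int_{\T^d}e\big((\lambda_k+\mu_l)\cdot x\big)\,\tau\big(c(v_k)^*\,c(W(x)v_l)\big)\,dx\\
&=\frac1{2N}\sum_{k\le l}V_{kl}\gtrsim\log N.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\textbf{Sufficiency.} On the space $\xi_0+\dots+\xi_n=0$, take a smooth homogeneous partition of unity $1=\sum_{i=0}^n\vartheta_i$ with $|\xi_i|\gtrsim|\xi|$ on the support of $\vartheta_i$. Fix $i$. The form $\Lambda_m$ is invariant under cyclic rotation of the indices, and all of $p_0,\dots,p_n$ lie in $(1,\infty)$. So we may assume that $i=0$.

Now $\vartheta_0\prod_{S\ni0}m_S$ is a Mikhlin symbol in $(\xi_1,\dots,\xi_n)$, and the remaining sets $S$ are contained in $\{1,\dots,n\}$. If they are arcs, then they are intervals, and Proposition \ref{interval} proves assertion (1). If $\A$ is commutative, the same proposition applies to every $\F$. If $\A$ is subhomogeneous, we expand the product into its finitely many matrix entries and apply the commutative case to each.

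\medskip
\noindent\textbf{Necessity.} Suppose that $S\in\F$ is not an arc. Then there are $i_1,i_2,i_3,i_4$ in cyclic order with $i_1,i_3\in S$ and $i_2,i_4\notin S$. Take
$$m_S(\xi_S):=\chi\big(|\xi_{S\setminus\{i_3\}}|/|\xi_{i_3}|\big),$$
and let all other factors be $1$. At the frequencies of the polynomials of Proposition \ref{obstruction}, this symbol is continuous and equals $\chi(|\lambda_k|/|\mu_l|)=\one_{k\le l}$. All their $L^{p_i}$ norms are at most $1$. Lemma \ref{transfer} therefore gives $\|T_m\|\gtrsim\log N$ on matrices of size $2^N$, and hence on all larger matrices. This proves assertion (2).

If $\A$ is not subhomogeneous, then for every $D$ it contains $D$ orthogonal, equivalent, nonzero projections. By semifiniteness we may take them to have finite trace. The associated matrix units span a copy of the $D\times D$ matrices, on which $\tau$ is a multiple of the usual trace. Thus the symbol above is unbounded on $\A$-valued functions. This completes the proof of Theorem \ref{main}. \qed

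\begin{proof}[Proof of Corollary \ref{cor}]
Since $\pi$ is not monotone, there is $s$ such that $i_1:=\pi(s)$ and $i_3:=\pi(s+1)$ differ by at least $2$. Let $i_2,i_4$ be the index $0$ and an index strictly between $i_1$ and $i_3$, named so that $i_1,i_2,i_3,i_4$ are in cyclic order. Take the polynomials of Proposition \ref{obstruction}.

Multiply $P_{\pi(t)}$ by $e((t-s)Lx)$ for each $t\ne s,s+1$, where $L$ is a large integer, and multiply $P_0$ by the inverse of the product of these characters. At the resulting frequencies, all inequalities defining the symbol hold strictly, with the possible exception of $\xi_{i_1}<\xi_{i_3}$. That one reads $\lambda_k<\mu_l$, and equality never occurs in it. So the symbol is continuous there and equals $\one_{k\le l}$. The value of the form is the same as before, and Lemma \ref{transfer} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{multi}}

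\noindent\textbf{Case 1: $(E_a)$ does not cross.} Join $j$ to $j+1$ whenever $j\in\bigcup_aE_a$. By Lemma \ref{rules}(b) it suffices to treat one connected component $I$.

If $|I|\ge3$, the hypothesis forces all factors acting on $I$ to belong to a single parameter $a$. We apply Proposition \ref{interval} in that parameter, and H\"older's inequality in the others. If $|I|=2$, we apply Lemma \ref{bilinear} in each parameter. This writes the symbol as an average of products $A(\xi)B(\eta)C(\xi+\eta)$, where $A,B,C$ are tensor products of linear Mikhlin symbols. These are bounded by Lemma \ref{linear}, used in one parameter at a time. The case $|I|=1$ is trivial.

\medskip
\noindent\textbf{Case 2: $j\in E_a$ and $j+1\in E_b$, with $a\ne b$.} We take
$$m=\chi\big(|\xi^a_{j+1}|/|\xi^a_j|\big)\,\chi\big(|\xi^b_{j+1}|/|\xi^b_{j+2}|\big).$$
The inputs in the places $j,j+1,j+2$ will be $D\times D$ matrix functions $A,G,C$, and all other inputs will be the identity matrix. We now use the unnormalized trace. We first construct $A,G,C$ on a product probability space.

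\smallskip
\emph{The construction.} Let $\mathcal W$ be the set of words in $\{\pm1\}$ of length at most $D$, and put $v(w)=\sum_qw_q2^{-q}$. The map $v$ is injective on $\mathcal W$. If $w$ has length $D$, then
\begin{equation}\label{search}
v(w_1,\dots,w_{q-1})<v(w)\iff w_q=1.
\end{equation}
Order $\mathcal I:=\{1,\dots,D\}\times\mathcal W$ by the first coordinate and then by $v$. Let $s_i,t_i$, $i\in\mathcal I$, be independent uniform signs. Let $d_i$ and $d'_i$ be the martingale differences in the variables $s$ and $t$, respectively, for this order. For $1\le k,l\le D$, define recursively
$$\alpha_{kl}:=s_{k,(\beta_{k1},\dots,\beta_{k,l-1})},\qquad
\beta_{kl}:=t_{l,(\alpha_{1l},\dots,\alpha_{k-1,l})}.$$

By induction, the two words appearing in this definition depend only on the $s_{k',w}$ with $k'<k$ and the $t_{l',w}$ with $l'<l$. Moreover, if we run through the pairs $(k,l)$ lexicographically, each step reads two variables that are selected by earlier values and have not been read before. Hence the $2D^2$ signs $\alpha_{kl},\beta_{kl}$ are independent and uniform.

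Let $G_{kl}:=\alpha_{kl}\beta_{kl}$, and let $A,C$ be diagonal, with entries
$$a_k:=s_{k,(\beta_{k1},\dots,\beta_{kD})},\qquad c_l:=t_{l,(\alpha_{1l},\dots,\alpha_{Dl})}.$$
The word in $a_k$ depends only on $t$ and on the $s_{k',w}$ with $k'<k$, and symmetrically for $c_l$. It follows that, at each point of the probability space, exactly one of the differences $d_ia_k$ is nonzero, namely the one whose index appears in the definition of $a_k$. The same holds for $d'_hc_l$ and for $d_id'_hG_{kl}$. Consider
$$\Pi(A,G,C):=\sum_{i'<i}\ \sum_{h'<h}(d_iA)\,(d_{i'}d'_{h'}G)\,(d'_hC).$$
By \eqref{search}, the condition $i'<i$ retains the entry $(k,l)$ exactly when $\beta_{kl}=1$, and the condition $h'<h$ retains it exactly when $\alpha_{kl}=1$. Therefore
$$\Pi(A,G,C)_{kl}=a_k\,c_l\,\one_{\alpha_{kl}=\beta_{kl}=1}.$$
Testing this matrix on the unit vectors $D^{-1/2}(a_k)$ and $D^{-1/2}(c_l)$ and taking expectations gives
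\begin{equation}\label{big}
\|\Pi(A,G,C)\|_p\ge D/4.
\end{equation}

On the other hand, $G$ has independent sign entries, so its operator norm is $O(\sqrt D)$ in every moment \cite[Theorem 4.4.5]{Ve}. Thus $\|G\|_{p_{j+1}}\lesssim D^{1/2+1/p_{j+1}}$. Every other input is unitary and has $L^{p_i}$ norm $D^{1/p_i}$. The product of the input norms is therefore $O(D^{1/2+1/p})$.

\smallskip
\emph{Passage to the multiplier.} We use Bourgain's lacunary substitution \cite{Bo}. Realize each sign as $\operatorname{sgn}\cos(2\pi\,\cdot)$ on its own copy of $\T$, and replace $A,G,C$ by Fej\'er means. These converge in every $L^q$ with $q<\infty$, and $\Pi$ is a finite sum, so it suffices to treat the means.

Enumerate $\mathcal I$ in increasing order as $1,2,\dots$. Substitute $L^ix$ for the torus variable of $s_i$, and $L^iy$ for that of $t_i$, where $x$ and $y$ are the first coordinates of $\R^{d_a}$ and $\R^{d_b}$. A character whose last nontrivial $s$-coordinate is $i$ acquires an $x$-frequency comparable to $L^i$, uniformly for large integers $L$. The characters of $A$ end at words of length $D$, and those of $G$ end at shorter words, so their last coordinates never coincide. The same holds for $C$ and $G$ in the variables $t$.

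Hence, for large $L$, the symbol $m$ is continuous at all relevant frequencies and equals $\one_{i'<i}\one_{h'<h}$ there. In other words, $T_m^{\T}$ acts as $\Pi$. As $L\to\infty$, the substituted variables become equidistributed, so all the $L^q$ norms converge to those on the product space. Lemma \ref{transfer} and \eqref{big} now yield
$$D\lesssim\|T_m\|\,D^{1/2+1/p}.$$
This completes the proof of Theorem \ref{multi}. \qed

\begin{thebibliography}{99}
\bibitem{AET} T. Austin, T. Eisner and T. Tao, \emph{Nonconventional ergodic averages and multiple recurrence for von Neumann dynamical systems}, Pacific J. Math. 250 (2011).
\bibitem{BZ} C. Benea and Y. Zhai, \emph{Multi-parameter flag Leibniz rules of arbitrary complexity in mixed-norm spaces}, arXiv:2107.01426.
\bibitem{Bo} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983).
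\bibitem{CR} M. Caspers and J. Reimann, \emph{On the best constants of Schur multipliers of second order divided difference functions}, arXiv:2405.00464.
\bibitem{CM} R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57 (1978).
\bibitem{DLMV} F. Di Plinio, K. Li, H. Martikainen and E. Vuorinen, \emph{Multilinear singular integrals on non-commutative $L^p$ spaces}, Math. Ann. 378 (2020).
\bibitem{J} J. Jung, \emph{Iterated trilinear Fourier integrals with arbitrary symbols}, arXiv preprint (2013).
\bibitem{Li} N. Littlestone, \emph{Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm}, Machine Learning 2 (1988).
\bibitem{LPZ} G. Lu, J. Pipher and L. Zhang, \emph{Bi-parameter trilinear Fourier multipliers and pseudo-differential operators with flag symbols}, arXiv:1901.00036.
\bibitem{Mei} T. Mei, \emph{Notes on matrix valued paraproducts}, Indiana Univ. Math. J. 55 (2006).
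\bibitem{MT} A. Miyachi and N. Tomita, \emph{Estimates for trilinear flag paraproducts on $L^\infty$ and Hardy spaces}, Math. Z. 282 (2016).
\bibitem{Mu1} C. Muscalu, \emph{Paraproducts with flag singularities I. A case study}, Rev. Mat. Iberoam. 23 (2007), 705--742.
\bibitem{Mu2} C. Muscalu, \emph{Flag paraproducts}, arXiv:0811.2395.
\bibitem{MTT} C. Muscalu, T. Tao and C. Thiele, \emph{$L^p$ estimates for the biest II. The Fourier case}, Math. Ann. 329 (2004).
\bibitem{NPTV} F. Nazarov, G. Pisier, S. Treil and A. Volberg, \emph{Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts}, J. Reine Angew. Math. 542 (2002).
\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the Geometry of Banach Spaces, Vol. 2 (2003), 1459--1517.
\bibitem{PSS} D. Potapov, A. Skripka and F. Sukochev, \emph{Spectral shift function of higher order}, Invent. Math. 193 (2013).
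\bibitem{Ve} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.
\bibitem{Vi} N. Victoir, \emph{L\'evy area for the free Brownian motion: existence and non-existence}, J. Funct. Anal. 208 (2004).
\bibitem{Z} F. Zimmermann, \emph{On vector-valued Fourier multiplier theorems}, Studia Math. 93 (1989).
\end{thebibliography}

\end{document}
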